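\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Generic Nonexistence of Steady Kutta Flows]
{Generic Nonexistence of Steady Kutta Flows for the Three-Dimensional Airfoil Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the three-dimensional airfoil problem with the Kutta condition has no classical solution for a generic airfoil. In this problem a steady flow, irrotational away from a free vortex sheet, leaves a sharp trailing edge with finite velocity. For a dense $G_\delta$ set of smooth deformations of any given airfoil, there is no such flow with a $C^{1,\alpha}$ sheet and H\"older continuous subsonic velocity near even one point of the edge. The same set works for all free streams and all values of the compressibility parameter, including the low Mach number limit. Both cusped and wedge-shaped edges are covered, and nothing is assumed about the tips or the far wake. Thus the plane theory of lifting flows does not extend to three dimensions, and the free boundary problem behind Prandtl's wing theory is ill posed.
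\end{abstract}

\maketitle

\section{Introduction}

This paper deals with steady flow past a three-dimensional airfoil with a sharp trailing edge. The density $\rho$, velocity $u$ and pressure $p$ obey the homentropic Euler equations with a conservative force,
\begin{equation}\label{euler}
\begin{cases}
\dv(\rho u)=0,\\
\dv(\rho u\otimes u)+\nabla p=\rho\nabla G.
\end{cases}
\end{equation}
The potential $G\in C^\infty(\R^3)$ is given and may be zero. Following \cite{LWX}, we write the pressure law and the Mach number with a compressibility parameter $\varepsilon>0$:
\begin{equation}\label{law}
p=\frac{\tilde p(\rho)-\tilde p(1)}{\varepsilon^2},\qquad M=\frac{\varepsilon|u|}{\sqrt{\tilde p'(\rho)}},
\end{equation}
where $\tilde p\in C^\infty(0,\infty)$ and $\tilde p'>0$. The value $\varepsilon=0$ stands for the low Mach number limit, that is, for the incompressible equations with $\rho=1$.

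In the plane, subsonic irrotational flow past a profile is well understood through the work of Shiffman \cite{Sh}, Bers \cite{Be}, and Finn and Gilbarg \cite{FG1}. If the profile has a sharp trailing edge, the Kutta condition of finite velocity selects the circulation, and with it the lift. In three dimensions, subsonic flows past smooth bodies were constructed by Finn and Gilbarg \cite{FG2} and by Dong and Ou \cite{DO}. Li, Wang and Xiang \cite{LWX} justified their low Mach number limit, with rate $\varepsilon^2$. These three-dimensional flows, however, are subject to d'Alembert's paradox: when $G=0$, they give neither lift nor drag.

A finite wing lifts because its circulation varies along the span, so that a vortex sheet leaves the trailing edge. This is the basis of Prandtl's theory \cite{Pr}. The sheet is a free boundary, and it has to be found together with the flow. For plane airfoils, existence and uniqueness of subsonic flows with an attached vortex line were proved by Chen, Xin and Zang \cite{CXZ}, and in a nozzle by Chen, You and Zang \cite{CYZ}. Subsonic contact discontinuities in three-dimensional nozzles have been constructed under axial symmetry \cite{BP,BY,Pa,WZ}. For finite wings one usually linearizes and freezes the position of the sheet; see \cite{Oz} for a recent analysis. If sheets are forbidden, corners can prevent existence altogether, as Elling \cite{El} proved for polygons at low Mach number. The natural question is whether the full problem, with a free sheet, can be solved for a prescribed three-dimensional wing.

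We show that in general it cannot. Every airfoil has arbitrarily small $C^\infty$ deformations for which no classical solution exists, at any angle of attack and any subsonic Mach number. These deformations are generic in the sense of Baire, and the failure is local and occurs at every point of the trailing edge. The result resembles Morawetz's theorem on smooth transonic flows \cite{Mo}, but it applies to subsonic and even to incompressible flows.

The cause can be seen on a flat sheet in an incompressible fluid. Let the edge be the $y$-axis, and let the velocities on the two sides be $(\cos\beta,\pm\sin\beta,0)$ with $0<\beta<\pi/2$. Stationary disturbances of the sheet with spanwise wave number $k$ are proportional to $e^{iky\pm kx\tan\beta}$. Hence the equation of the sheet is elliptic and accepts one condition at the edge. The Kutta condition imposes two, on position and on slope, so a corrugation of the wing excites the growing mode. The usual linearization, at $\beta=0$, does not detect this.

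The growing mode is the Kelvin--Helmholtz instability. Its link with the Kutta condition is known in the linear theory of unsteady plane flows; see Orszag and Crow \cite{OC} and Crighton \cite{Cr}. Ill-posedness and hidden ellipticity of unsteady plane vortex sheets without an attached wall are studied in \cite{CO,Le,Wu}. We know of no earlier nonexistence theorem for the nonlinear steady problem at a trailing edge.

The difficulty is that we have no uniqueness theorem and no information on the wake, so the flows past two nearby wings cannot be compared. We work with a single flow instead. A Schauder estimate for the overdetermined linearized problem, proved by Simon's scaling method \cite{Si}, shows that the flow is as regular along the edge as the wing is. We then blow up the highest derivative along the edge. This removes both the nonlinearity and the influence of the far field, and leaves a linear problem with constant coefficients that has no solution.

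Section 2 formulates the problem and states the results. Section 3 treats the linearized problem at the edge. Section 4 contains the regularity argument, the blow-up, and the proof of the main theorem.

\section{Airfoil Problem and the Kutta Condition}

\subsection{Airfoil problem}

\begin{definition}\label{airfoil}
An \emph{airfoil} is a compact set $\D\subset\R^3$ together with a nonempty smooth embedded curve $E\subset\partial\D$, the \emph{trailing edge}. Every point of $E$ must be the origin of a smooth chart $\Theta$, with coordinates $X=(x,y,z)$, in which $E=\{x=z=0\}$ and $\D$ has one of the following forms.
\begin{itemize}
\item[(C)] \emph{Cusp}: $\{x\le0,\ -\tau^-(x,y)\le z\le\tau^+(x,y)\}$. Here $\tau^++\tau^-\ge0$, $\tau^\pm=0$ for $x\ge0$, and $\partial_y^i\tau^\pm\in C^{1,1/2}$ for all $i\ge0$.
\item[(W)] \emph{Wedge}: $\{x\le z\le0\}$. In this case we put $\tau^\pm=0$.
\end{itemize}
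\end{definition}

Case (C) includes Joukowski cusps and plates of zero thickness. Since the chart is arbitrary, case (W) includes every dihedral angle in $(0,\pi)$. The tips of a wing are simply left out of $E$, and nothing is assumed about the rest of $\D$.

An irrotational solution of \eqref{euler} in a connected region satisfies Bernoulli's law. With $\tilde h(\rho)=\int_1^\rho\tilde p'(s)s^{-1}ds$ and a constant $B$, it reads, for every $\varepsilon\ge0$,
\begin{equation}\label{bern}
\rho=\tilde h^{-1}(\varepsilon^2\mathsf b),\qquad p=\int_0^{\mathsf b}\tilde h^{-1}(\varepsilon^2s)\,ds,\qquad \mathsf b=B+G-\tfrac12|u|^2 .
\end{equation}
On a vortex sheet $\Sigma$, the flow is tangent from both sides and the pressure is continuous. By \eqref{bern}, this means
\begin{equation}\label{sheet}
u^\pm\cdot n=0,\qquad |u^+|=|u^-|\qquad\text{on }\Sigma .
\end{equation}

\smallskip
\textbf{Problem 1.} Given an airfoil, $\varepsilon\ge0$ and $u_\infty$, find a surface $\Sigma$ attached to $E$ and an irrotational solution of \eqref{euler} in the connected region $\R^3\setminus(\D\cup\Sigma)$. The solution must satisfy $u\cdot n=0$ on $\partial\D$, \eqref{sheet} on $\Sigma$, $u\to u_\infty$ upstream, and the Kutta condition on $E$.

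\subsection{The Kutta condition and the main theorem}

We use only the following local part of Problem 1.

\begin{definition}\label{kutta}
A \emph{Kutta flow at $P\in E$} is a pair $(\Sigma,u)$, defined near $P$, such that the following hold for some $\alpha>0$, $\varepsilon\ge0$ and $B\in\R$.
\begin{itemize}
\item[(i)] $\Sigma$ is a $C^{1,\alpha}$ surface with boundary $E$. It continues tangentially the faces of the cusp, or one face of the wedge.
\item[(ii)] In each of the two fluid regions, $u$ is $C^\alpha$ and subsonic up to the boundary, $\operatorname{curl}u=0$, and $\dv(\rho u)=0$ with $\rho>0$ given by \eqref{bern}. Moreover $u\cdot n=0$ on $\partial\D$, and \eqref{sheet} holds.
\item[(iii)] The mean velocity $\frac12(u^++u^-)(P)$ is not tangent to $E$.
\end{itemize}
\end{definition}

Condition (iii) says that the flow leaves the edge. The tangency in (i) is the behavior described by Mangler and Smith \cite{MS}. Indeed, if $\Sigma$ lay in the plane of neither face, each of $u^\pm(P)$ would be tangent to two different planes through $E$, and (iii) would fail. The jump $u^+-u^-$ is allowed to vanish.

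Fix an open ball containing $\D$. Let $\W$ be the set of smooth diffeomorphisms of $\R^3$ that equal the identity outside this ball, with the $C^\infty$ topology. It is an open subset of a complete metric space, hence a Baire space. For $\Psi\in\W$, the set $\Psi(\D)$ is an airfoil with trailing edge $\Psi(E)$.

\begin{theorem}\label{main}
Let $\tilde p$, $G$ and an airfoil $(\D,E)$ be given. There is a dense $G_\delta$ set $\mathcal R\subset\W$ such that, for every $\Psi\in\mathcal R$, the airfoil $\Psi(\D)$ has no Kutta flow at any point of $\Psi(E)$.

In particular, for these airfoils and for all $\varepsilon\ge0$ and all $u_\infty$, Problem 1 has no solution that is a Kutta flow at even one point of the trailing edge.
\end{theorem}

\begin{remark}
The flow has to be subsonic and regular only near one point of the edge. Elsewhere it may be supersonic, and the sheet may roll up in any way. So the theorem rules out every existence result in this class for an open set of wings, whatever the behavior imposed at infinity and whatever the loss of derivatives allowed.
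\end{remark}

\begin{remark}
The deformations used in the proof change only the camber near the edge. The same proof therefore works within the maps $\Psi$ that agree with the identity to infinite order on $E$ and equal it outside a given neighborhood of $E$.
\end{remark}

\begin{remark}
The word ``generic'' cannot be dropped. Let $\varepsilon=0$, and let a plate be part of an analytic surface $\mathcal S$. Take two analytic solutions of $|\nabla_{\mathcal S}\varphi|=1$ near $P$ whose gradients have a sum transversal to $E$. By the Cauchy--Kovalevskaya theorem they extend harmonically to the two sides of $\mathcal S$ with zero normal derivative, and this is a Kutta flow at $P$. The theorem also says nothing about flows that are rotational off the sheet, or that violate Definition \ref{kutta} at every point of the edge.
\end{remark}

\subsection{Potential formulation near the trailing edge}

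Fix a chart $\Theta$, and let $g$ be the Euclidean metric written in this chart. For a covector $\xi$ at $X$, put
\[
\mathbf q(X,\xi)=g^{-1}\xi\cdot\xi,\qquad \mathbf m(X,\xi)=\sqrt{\det g}\;\rho\,g^{-1}\xi,
\]
where $\rho$ is given by \eqref{bern} with $|u|^2=\mathbf q$. With $u=g^{-1}\xi$, the matrix
\begin{equation}\label{A}
D_\xi\mathbf m=\sqrt{\det g}\;\rho\Big(g^{-1}-\frac{\varepsilon^2}{\tilde p'(\rho)}\,u\otimes u\Big)
\end{equation}
is symmetric, and it is positive definite when $M<1$.

We allow both faces of the airfoil to be displaced in the $z$-direction by a function $w(x,y)\in C^{1,\alpha}$ that vanishes for $x\ge0$. Write the sheet as $z=h(x,y)$, $x>0$, and set $h=w$ for $x\le0$. Tangency means that $h\in C^{1,\alpha}$ across $x=0$. Define
\[
D^+=\{z>0\},\qquad D^-=\begin{cases}\{z<0\}&\text{in case (C)},\\ \{z<\min(x,0)\}&\text{in case (W)}.\end{cases}
\]
The boundary of $D^\pm$ consists of the edge, the half-plane $S=\{x>0,\ z=0\}$, and the wall $\Gamma^\pm=\partial D^\pm\cap\{x<0\}$. The two fluid regions are the images of $D^\pm$ under
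\[
\Phi^\pm(X)=(x,y,z+H^\pm),\qquad H^\pm=h\pm\tau^\pm .
\]
Let $\varphi^\pm$ be the velocity potentials composed with $\Phi^\pm$. The physical gradient, the squared speed and the transformed mass flux are
\begin{equation}\label{flux}
\begin{gathered}
\xi^\pm=\nabla\varphi^\pm-\partial_z\varphi^\pm\,\nabla H^\pm,\qquad \mathbf q^\pm=\mathbf q(\Phi^\pm,\xi^\pm),\\
\M^\pm=\mathbf m(\Phi^\pm,\xi^\pm)-\big(\mathbf m(\Phi^\pm,\xi^\pm)\cdot\nabla H^\pm\big)e_3 .
\end{gathered}
\end{equation}
Put $m^\pm=\M^\pm(0)$ and $Q_r=(-r,r)^2\times(-2r,2r)$. Norms of a triple $U=(\varphi^+,\varphi^-,h)$ on $Q_r$ are taken over $Q_r\cap D^+$, $Q_r\cap D^-$ and $(-r,r)^2$, respectively.

\smallskip
\textbf{Problem 2.} Find $r>0$, $\varepsilon\ge0$, $B$ and a subsonic $U\in C^{1,\alpha}(Q_r)$ such that
\begin{equation}\label{P2}
\dv\M^\pm=0\ \text{ in }D^\pm,\qquad \M^\pm\cdot n=0\ \text{ on }\Gamma^\pm,\qquad h=w\ \text{ for }x\le0,
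\end{equation}
and one of the following holds.
\begin{itemize}
\item[(I)] $\M^\pm\cdot e_3=0$ and $\mathbf q^+=\mathbf q^-$ on $S$, and $m^+,m^-$ are linearly independent.
\item[(II)] The edge is a cusp; $\varphi^+=\varphi^-$, $\nabla\varphi^+=\nabla\varphi^-$ and $h=0$ on $S$; and $m_1^+\ne0$.
\end{itemize}
In case (I) vorticity is shed. In case (II) there is no sheet, and $S$ is an artificial cut.

\begin{lemma}\label{reduce}
Suppose there is a Kutta flow at $P$, and take a chart that contains $P$. In case \textup{(W)}, exchange the faces by $(x,y,z)\mapsto(x,y,x-z)$ if necessary. Then there is an open arc of $E$ such that Problem 2 with $w=0$, centered at any point of this arc, has a solution for some $\alpha>0$.
\end{lemma}

\begin{proof}
We may take $\alpha\le\frac12$. Definition \ref{kutta} holds at all points of $E$ near $P$, and it gives \eqref{P2} and the equations in (I). At these points $|u^+|=|u^-|$ and $u^+\ne-u^-$. So $u^+$ and $u^-$ are linearly independent wherever they differ. This yields (I) on an open arc, unless $u^+=u^-$ along $E$ near $P$. At a wedge the latter is excluded by (iii), because $u^-$ is tangent to $E$.

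Suppose then that the edge is a cusp and $u^+=u^-$ along it. The jump $\mu$ of the potential across $\Sigma$ is a $C^1$ function that is constant on $E$, and
\[
(u^++u^-)\cdot\nabla_\Sigma\mu=|u^+|^2-|u^-|^2=0 .
\]
The field $u^++u^-$ is continuous and transversal to $E$. By Peano's theorem, each point of $\Sigma$ near $P$ lies on an integral curve that reaches $E$. Hence $\mu$ is constant, and we may take $\mu=0$. By \eqref{sheet}, the potential and its gradient are continuous across $\Sigma$. Cutting along $S$ instead of $\Sigma$ gives (II).
\end{proof}

In case (W), let $\omega\in(0,\pi)$ be the opening angle of $D^-$ in the metric $g(0)$. It is $\pi$ minus the angle of the wedge. Put
\[
\alpha_0=\tfrac12\ \text{ in case (C)},\qquad \alpha_0=\min\{\tfrac12,\tfrac\pi\omega-1\}\ \text{ in case (W)}.
\]
Fix $b\in C_c^\infty((-2,-1))$ with $b\ge0$ and $b\not\equiv0$. Let $\lambda_n=n!$, and let $(k_n)$ be a sequence in $\{1,\frac12,\frac13,\dots\}$ that takes each of these values infinitely often. Theorem \ref{main} will follow from the next, explicit, statement.

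\begin{theorem}\label{explicit}
Let $0<\alpha<\alpha_0$, let $j$ be a positive multiple of $4$, and let $n_0\ge1$. For the camber
\begin{equation}\label{w}
w(x,y)=\sum_{n\ge n_0}\lambda_n^{-j-1-\alpha}\,b(\lambda_nx)\cos(k_n\lambda_ny),
\end{equation}
Problem 2 has no solution.
\end{theorem}

The terms in \eqref{w} have disjoint supports and are bounded in $C^{j+1,\alpha}$. Hence $w\in C^{j+1,\alpha}$, the series converges in $C^{j+1}$, and all partial sums have $C^{j+1}$ norm at most $C\lambda_{n_0}^{-\alpha}$.

\section{The Linearized Problem at the Trailing Edge}

Let a solution of Problem 2 be given. At the origin $\nabla H^\pm=0$. Let $A^\pm$ be the matrix \eqref{A} there. For a variation $(\dot\varphi^+,\dot\varphi^-,\eta)$ of $U$, we use the unknowns
\begin{equation}\label{good}
\phi^\pm=\dot\varphi^\pm-\partial_z\varphi^\pm(0)\,\eta,\qquad V=(\phi^+,\phi^-,\eta).
\end{equation}
By \eqref{flux}, the principal parts of the variations of $\M^\pm$ and of $\mathbf q^+-\mathbf q^-$ at the origin are, up to a positive factor in the second one,
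\[
\J^\pm=A^\pm\nabla\phi^\pm-(m^\pm\cdot\nabla\eta)\,e_3,\qquad N=m^+\cdot\nabla\phi^+-m^-\cdot\nabla\phi^- .
\]

\textbf{Problem 3.} Given $w$, find $V$, defined on all of $D^+$, $D^-$ and $\R^2$, such that
\[
\dv\J^\pm=0\ \text{ in }D^\pm,\qquad\J^\pm\cdot n=0\ \text{ on }\Gamma^\pm,\qquad\eta=w\ \text{ for }x\le0,
\]
and, on $S$,
\[
\text{(I)}\quad\J^\pm\cdot e_3=0,\ \ N=0,\qquad\text{or}\qquad\text{(II)}\quad\phi^+=\phi^-,\ \ \nabla\phi^+=\nabla\phi^-,\ \ \eta=0 .
\]
All solutions below are $C^1$ up to the boundary, including the edge. This is the linear form of the Kutta condition. We also need the \emph{full sheet problem}, which is case (I) with $D^\pm=\{\pm z>0\}$, $S=\{z=0\}$ and no walls.

We record the properties of the coefficients.
\begin{itemize}
\item $A^\pm$ are symmetric and positive definite, and $m_3^\pm=0$. Since $\eta$ does not depend on $z$, we have $\dv\J^\pm=\dv(A^\pm\nabla\phi^\pm)$.
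\item In case (II), $A^+=A^-$ and $m^+=m^-$.
\item In case (W), $m^-$ is tangent to $S$ and to $\Gamma^-$, so $m^-=(0,m_2^-,0)$. By \eqref{A}, on functions independent of $y$ the operator $\dv(A^-\nabla\,\cdot)$ is a multiple of the Laplacian of $g(0)$, acting in a sector of opening $\omega$.
\end{itemize}
Throughout this section $0<\alpha<\alpha_0$, and $[\,\cdot\,]_\alpha$ denotes the H\"older seminorm.

\subsection{An energy estimate for nonzero spanwise frequencies}

Identify $D^+$ and $D^-$ with $\R^3_+=\{z>0\}$ by the bi-Lipschitz maps that preserve $(x,y)$ and the vertical distance to the boundary. For $0<\delta\le1$, set
\[
\varpi=\big(1+\delta^2(x^2+z^2)\big)^{-1}(1+\delta^2y^2)^{-1},\qquad\|w\|_\varpi=\|\varpi w\|_{L^2(z=0)}+\|\varpi\nabla w\|_{L^2(z=0)} .
\]
Then $|\nabla\varpi|+|D^2\varpi|\le C\delta\varpi$. Convolution in $y$ with a fixed Schwartz function is bounded on $L^2(\varpi^{\pm2}dX)$, uniformly in $\delta$.

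\begin{lemma}\label{energy}
Let $K\subset\R\setminus\{0\}$ be compact. Let $V$ be a complex solution of Problem 3, or of the full sheet problem with $w=0$. Assume that $V$ and $\nabla V$ are bounded and that the Fourier transform of $V$ in $y$ is supported in $K$. If $\delta\le\delta(K)$, then
\[
\|\varpi\nabla\phi^+\|_{L^2}+\|\varpi\nabla\phi^-\|_{L^2}\le C\|w\|_\varpi,
\]
where $C$ is independent of $K$ and $\delta$.
\end{lemma}

\begin{proof}
Let $I$ be the left-hand side, which is finite. After the identification, $A^\pm$ become bounded, uniformly elliptic matrices $\tilde A^\pm$, and
\begin{equation}\label{weak}
\sum_\pm\int_{\R^3_+}\tilde A^\pm\nabla\phi^\pm\cdot\nabla\psi^\pm=-\int_{z=0}\big[(m^+\cdot\nabla\eta)\psi^+-(m^-\cdot\nabla\eta)\psi^-\big].
\end{equation}
This holds for all $\psi^\pm\in W^{1,1}$ in case (I), and for those with $\psi^+=\psi^-$ on $S$ in case (II). Choose a Schwartz function $\theta$ with $\hat\theta(k)=1/(ik)$ near $K$. Then $V=\theta*_y\partial_yV$, so
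\begin{equation}\label{gap}
\|\varpi\phi^\pm\|_{L^2}\le C_KI .
\end{equation}

Take $\psi^\pm=\varpi^2\bar\phi^\pm$ in \eqref{weak} and integrate by parts on $\{z=0\}$. On $S$, either $N=0$ or $\eta=0$. Therefore
\[
I^2\le C_K\delta I^2+C\Big|\int_{z=0}w\varpi^2\bar N\Big|+C\Big|\int_{z=0}\eta\,\Xi\Big|,\qquad\Xi=(\bar\phi^+m^+-\bar\phi^-m^-)\cdot\nabla\varpi^2 .
\]
For the first integral, apply the identity
\[
\int_{z=0}F\,\partial_i\phi=\int_{\R^3_+}(\partial_iF\,\partial_z\phi-\partial_zF\,\partial_i\phi),\qquad i=x,y,
\]
with $F=\varpi^2we^{-z}$. This bounds the integral by $C\|w\|_\varpi I$.

For the second integral, \eqref{gap} gives
\[
\|\varpi^{-1}\Xi\|_{L^2(\R^3_+)}+\|\varpi^{-1}\nabla\Xi\|_{L^2(\R^3_+)}\le C_K\delta I.
\]
In case (II) we have $\eta=w$, and the trace inequality bounds the integral by $C_K\delta\|w\|_\varpi I$. In case (I), the independence of $m^\pm$ gives constants $c^\pm$ with $\partial_y\eta=\sum_\pm c^\pm m^\pm\cdot\nabla\eta$. With $\check\theta(y)=\theta(-y)$, it follows that
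\[
\int_{z=0}\eta\,\Xi=\sum_\pm c^\pm\int_{z=0}(m^\pm\cdot\nabla\eta)\,(\check\theta*_y\Xi).
\]
We use \eqref{weak} on each side separately, with test function $\check\theta*_y\Xi$. This bounds the integral by $C_K\delta I^2$. In both cases the claim follows when $\delta$ is small.
\end{proof}

\subsection{A Liouville theorem and a $C^{1,\alpha}$ estimate}

Let $V$ be a real solution of Problem 3 that is independent of $y$. On each side, a linear change of $(x,z)$ that fixes the $x$-axis pointwise turns $\phi^\pm$ into a harmonic function $\tilde\phi^\pm$, with $A^\pm\nabla\phi^\pm\cdot e_3=d^\pm\partial_z\tilde\phi^\pm$ and $d^\pm>0$. For $z>0$, put
\[
Y(x,z)=m_1^+\tilde\phi^+(x,z)-m_1^-\tilde\phi^-(x,-z),\qquad W=\partial_xY-i\partial_zY .
\]
In case (W) the second term of $Y$ is absent, since $m_1^-=0$. The function $W$ is holomorphic in $\zeta=x+iz$ and continuous up to the real axis. The boundary conditions give
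\begin{equation}\label{RH}
\operatorname{Re}W=0\ \text{ for }x>0,\qquad\operatorname{Im}W=-\Lambda w'\ \text{ for }x<0,\qquad\Lambda=\sum_\pm\frac{(m_1^\pm)^2}{d^\pm}>0 .
\end{equation}
In case (I), $\operatorname{Im}W=-\Lambda\eta'$ on the whole axis.

\begin{lemma}\label{liouville}
Let $V$ solve Problem 3 with $w=0$, or the full sheet problem. If $[\nabla V]_\alpha<\infty$, $V(0)=0$ and $\nabla V(0)=0$, then $V=0$.
\end{lemma}

\begin{proof}
Let $\hat\psi\in C_c^\infty(\R\setminus\{0\})$. All moments of $\psi$ vanish, so $\psi*_yV$ and its gradient are bounded. By Lemma \ref{energy} and \eqref{gap}, $\psi*_y\phi^\pm=0$. Then $\psi*_y\eta=0$ as well; in case (I) this holds because its derivatives along $m^+$ and $m^-$ vanish. Hence $V$ is a polynomial in $y$. Since $[\nabla V]_\alpha<\infty$, the gradient $\nabla V$ is independent of $y$, so $\partial_yV$ is constant. This constant is zero.

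Now $W^2$ is real on the real axis, and $|W^2|\le C|\zeta|^{2\alpha}$ with $2\alpha<1$. By Schwarz reflection, $W=0$. In case (I) this gives $\eta=0$. In case (II) it gives $\tilde\phi^+(x,z)=\tilde\phi^-(x,-z)$, so $\partial_z\tilde\phi^\pm=0$ on $S$.

In both cases each $\tilde\phi^\pm$ is harmonic with zero Neumann data, in a half-plane or in a sector of opening $\omega$, and it is $O(|\zeta|^{1+\alpha})$. The homogeneous Neumann solutions have degrees $0,1,2,\dots$ in a half-plane and $0,\pi/\omega,2\pi/\omega,\dots$ in the sector. None of these equals $1+\alpha$, so separation of variables gives $\phi^\pm=0$.
\end{proof}

For an arbitrary triple $V$, let $\mathcal BV$ denote the following list of functions, each taken on its own face:
\begin{itemize}
\item $\J^\pm\cdot n$ on $\Gamma^\pm$, and $\nabla\eta$ on $\{x<0\}$;
\item in case (I), $\J^\pm\cdot e_3$ and $N$ on $S$;
\item in case (II), $\nabla(\phi^+-\phi^-)$ and $\nabla\eta$ on $S$.
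\end{itemize}

\begin{lemma}\label{schauder}
If $[\nabla V]_\alpha<\infty$ and $\dv(A^\pm\nabla\phi^\pm)=\dv f^\pm$ in $D^\pm$, then
\[
[\nabla V]_\alpha\le C\big([f^+]_\alpha+[f^-]_\alpha+[\mathcal BV]_\alpha\big).
\]
\end{lemma}

\begin{proof}
We use the scaling argument of \cite{Si}. Suppose $[\nabla V_n]_\alpha=1$ while the right-hand sides tend to zero. Choose two points at which the H\"older quotient of one component of $\nabla V_n$ is at least a fixed $c>0$. If this component belongs to $\eta_n$, take the points in $\{z=0\}$. The estimate is invariant under $V\mapsto s^{-1-\alpha}V(s\,\cdot)$, so we may assume that the points are at distance one.

Pass to a subsequence and choose a base point at bounded distance from the two points. We take it on the edge if possible, otherwise on $S$ or $\Gamma^\pm$ if possible, and otherwise we take one of the two points. Translate the base point to the origin, and subtract from each component of $V_n$ its affine Taylor polynomial there. This changes the entries of $\mathcal BV_n$ by constants and makes them vanish at the origin.

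By the Arzel\`a--Ascoli theorem, the components defined near the base point converge in $C^1_{\rm loc}$. The limit $V$ solves the homogeneous equations, and
\[
[\nabla V]_\alpha\le1,\qquad V(0)=0,\qquad\nabla V(0)=0,\qquad\nabla V\not\equiv0 .
\]
If the base point is on the edge, or on $S$ in case (I), this contradicts Lemma \ref{liouville}. In the other cases, $\eta$ is either absent from the limit problem or equal to zero. The potentials then solve an elliptic equation with constant coefficients, in $\R^3$ or in a half-space with zero conormal derivative. Their gradients are $O(|X|^\alpha)$, so they vanish by the classical Liouville theorem. This is again a contradiction.
\end{proof}

\subsection{A corrugation for which there is no solution}

\begin{proposition}\label{obstruction}
There is $k\in\{1,\frac12,\frac13,\dots\}$ such that Problem 3 with $w=b(x)\cos ky$ has no solution with $V$, $\nabla V$ and $[\nabla V]_\alpha$ bounded.
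\end{proposition}

\begin{proof}
Suppose that there is such a solution for every $k$ in this set.

\textbf{Step 1.} Along a sequence $T\to\infty$, the averages
\[
\frac1T\int_{-T}^Te^{-ikt}\,V(x,y+t,z)\,dt
\]
converge in $C^1_{\rm loc}$ to a solution $V_k=(\phi_k^+,\phi_k^-,\eta_k)$ of the same class. It has the form $e^{iky}\hat V_k(x,z)$, and its wall value is $b(x)e^{iky}$. Lemma \ref{schauder} gives $[\nabla V_k]_\alpha\le C$. Next, apply Lemma \ref{energy}, cancel the factor $\int(1+\delta^2y^2)^{-2}dy$ from both sides, and let $\delta\to0$. We obtain
\begin{equation}\label{L2}
\sum_\pm\iint|\nabla\phi_k^\pm|^2\,dx\,dz\le C\|b\|_{H^1}^2 .
\end{equation}
Both bounds are uniform in $k$.

\textbf{Step 2.} These bounds show that $\nabla\phi_k^\pm$ are locally bounded and equicontinuous. So are $\eta_k$ and $\nabla\eta_k$, since they vanish on the edge. Subtract $\phi_k^\pm(0)$ from $\phi_k^\pm$, and let $k\to0$ along a subsequence. The limit $V$ is $C^1$ up to the edge and solves Problem 3 with $w=b(x)$.

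We have $\partial_y\eta=\lim ik\eta_k=0$. Moreover $\nabla\partial_y\phi_k^\pm=ik\nabla\phi_k^\pm\to0$, so $\partial_y\phi^\pm$ is constant. By \eqref{L2} the constant is zero. Taking real parts, we get a real solution that is independent of $y$. Its function $W$ satisfies \eqref{RH}, is bounded near the origin, and lies in $L^2$ of the upper half-plane.

\textbf{Step 3.} Integrate $W\zeta^{-1/2}$ around the upper half of the annulus $r<|\zeta|<R$. The inner arc contributes $O(r^{1/2})$. The outer arc contributes at most $C(\int_{|\zeta|=R}|W|^2\,ds)^{1/2}$, which tends to zero along a sequence $R\to\infty$. Taking real parts and using \eqref{RH}, we find
\[
0=-\Lambda\int_{-\infty}^0b'(x)|x|^{-1/2}dx=\frac\Lambda2\int_{-\infty}^0b(x)|x|^{-3/2}dx>0 .
\]
This contradiction proves the proposition.
\end{proof}

\begin{remark}
For $k=0$ there is no obstruction, because \eqref{RH} has a bounded solution that decays like $|\zeta|^{-1/2}$ and has infinite energy. This is why the Kutta condition can be met in the plane. For $k\ne0$, Lemma \ref{energy} forces every bounded solution to have finite energy.
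\end{remark}

\section{Proof of Theorem \ref{main}}

\subsection{Regularity along the trailing edge}

We first localize Lemma \ref{schauder}. Consider Problem 3 with $\J^\pm$ and $N$ replaced by
\begin{equation}\label{pert}
\J^\pm+a^\pm\nabla V+R^\pm,\qquad N+a^0\nabla V+R^0 .
\end{equation}
Here $a=(a^+,a^-,a^0)$ and $R=(R^+,R^-,R^0)$ are $C^\alpha$ functions, and $a^\pm$ acts on $(\nabla\phi^\pm,\nabla\eta)$.

\begin{lemma}\label{local}
There is $\delta_0>0$ with the following property. If $V\in C^{1,\alpha}(Q_r)$ solves this problem in $Q_r$ and $|a|\le\delta_0$, then
\[
\|V\|_{C^{1,\alpha}(Q_{r/2})}\le C\big(\|V\|_{C^0(Q_r)}+\|R\|_{C^\alpha(Q_r)}+\|w\|_{C^{1,\alpha}(Q_r)}\big).
\]
The constant may depend on $r$ and $\|a\|_{C^\alpha}$.
\end{lemma}

\begin{proof}
Let $r/2\le r_1<r_2\le r$. Choose a cut-off function $\chi_1(x,y)\chi_2(z)$ that equals one on $Q_{r_1}$ and is supported in $Q_{r_2}$. Then $\chi_2=1$ at all points of $\partial D^\pm$ over the support of $\chi_1$. Put $\tilde V=(\chi_1\chi_2\phi^+,\chi_1\chi_2\phi^-,\chi_1\eta)$.

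The interior equations for $\tilde V$ have the form required in Lemma \ref{schauder}, except for bounded, compactly supported terms $f_0^\pm$. We write these as $\dv(\nabla\Delta^{-1}f_0^\pm)$ and use $[\nabla\Delta^{-1}f_0^\pm]_\alpha\le C\|f_0^\pm\|_{L^\infty}$. Lemma \ref{schauder} then gives
\[
[\nabla\tilde V]_\alpha\le C_0\delta_0[\nabla\tilde V]_\alpha+C(r_2-r_1)^{-3}\big(\|V\|_{C^1(Q_{r_2})}+\|R\|_{C^\alpha}+\|w\|_{C^{1,\alpha}}\big),
\]
where $C_0$ depends only on Problem 3 and $\alpha$. Take $C_0\delta_0\le\frac12$, and interpolate $C^1$ between $C^0$ and $C^{1,\alpha}$. For $F(s)=\|V\|_{C^{1,\alpha}(Q_s)}$ and some $\kappa>0$, we obtain
\[
F(r_1)\le\tfrac12F(r_2)+C(r_2-r_1)^{-\kappa}\big(\|V\|_{C^0(Q_r)}+\|R\|_{C^\alpha}+\|w\|_{C^{1,\alpha}}\big).
\]
Since $F$ is bounded, the usual iteration \cite[Chapter V, Lemma 3.1]{Gi} removes the term $\frac12F(r_2)$.
\end{proof}

\begin{lemma}\label{tangential}
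Let $U\in C^{1,\alpha}$ solve Problem 2, with $\alpha<\alpha_0$ and $w\in C^{j+1,\alpha}$, $j\ge1$. Then $\partial_y^lU\in C^{1,\alpha}$ near the origin for $0\le l\le j$.

Moreover, in the unknowns \eqref{good}, $V=\partial_y^jU$ solves the problem \eqref{pert} with wall value $\partial_y^jw$. The coefficients satisfy $a(0)=0$, and $a$ and $R$ are $C^\alpha$ in $X$ and Lipschitz in $y$.
\end{lemma}

\begin{proof}
By \eqref{flux}, $\M^\pm$ and $\mathbf q^\pm$ are smooth functions of $X$, $h$, $\tau^\pm$, $\nabla\tau^\pm$ and $\nabla U$. The domains $D^\pm$ are invariant under translations in $y$. For a function $F$, write $F^t=(F(\cdot+te_2)-F)/t$.

By the mean value theorem, $U^t$ solves a problem of the form \eqref{pert} with wall value $w^t$. The functions $a$ and $R$ are bounded in $C^\alpha$, uniformly in $t$. Here the terms that contain $h^t$ without derivatives are included in $R$; this is allowed because $\|h^t\|_{C^\alpha}\le\|h\|_{C^{1,\alpha}}$. Since $\nabla U$ is continuous, $|a|\le\delta_0$ on a small box when $t$ is small. As $U^t$ is bounded, Lemma \ref{local} bounds it in $C^{1,\alpha}$. Hence $\partial_yU\in C^{1,\alpha}$ near the origin.

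Suppose now that $\partial_y^iU\in C^{1,\alpha}$ for $i\le l$, where $1\le l\le j$. Differentiating Problem 2 $l$ times shows that $V=\partial_y^lU$ solves \eqref{pert}. The coefficient $a$ is the difference between the linearization at $X$ and at the origin, so $a(0)=0$. The remainder $R$ is a smooth function of $X$, of the $y$-derivatives of $\tau^\pm$ and $\nabla\tau^\pm$, of $\partial_y^ih$ with $i\le l$, and of $\nabla\partial_y^iU$ with $i\le l-1$. Consequently $a$, $R$, $\partial_ya$ and $\partial_yR$ belong to $C^\alpha$.

If $l<j$, then $V^t$ solves \eqref{pert} with the same $a$, with remainder $a^t\,\nabla V(\cdot+te_2)+R^t$, and with wall value $(\partial_y^lw)^t$. The remainder is bounded in $C^\alpha$ and the wall value in $C^{1,\alpha}$. Lemma \ref{local} gives $\partial_y^{l+1}U\in C^{1,\alpha}$ on a smaller box. This completes the induction.
\end{proof}

\subsection{Nonexistence for the corrugated airfoil}

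\begin{proof}[Proof of Theorem \ref{explicit}]
Suppose that Problem 2 has a solution $U$. It determines the coefficients of Problem 3, and Proposition \ref{obstruction} gives a number $k$ for these coefficients. We consider only those $n$ for which $k_n=k$. Let $V=\partial_y^jU\in C^{1,\alpha}$ be as in Lemma \ref{tangential}, and define
\[
\Delta_nF=F\Big(\cdot+\frac{\pi}{k\lambda_n}e_2\Big)-F,\qquad V_n(X)=\lambda_n^{1+\alpha}\,(\Delta_n^2V)(X/\lambda_n).
\]
Near the origin,
\[
|\Delta_n^2V|\le C\lambda_n^{-1-\alpha},\qquad|\nabla\Delta_n^2V|\le C\lambda_n^{-\alpha},\qquad[\nabla\Delta_n^2V]_\alpha\le C .
\]
So $V_n$ is bounded in $C^{1,\alpha}$ on boxes of size comparable to $\lambda_n$. A subsequence converges in $C^1_{\rm loc}$ to a triple $V_\infty$ with $V_\infty$, $\nabla V_\infty$ and $[\nabla V_\infty]_\alpha$ bounded.

Fix $L>0$. For $|X|\le L/\lambda_n$, Lemma \ref{tangential} gives
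\[
|\Delta_n(a\nabla V+R)|\le|a|\,|\Delta_n\nabla V|+C|\Delta_na|+|\Delta_nR|\le C_L\big(\lambda_n^{-2\alpha}+\lambda_n^{-1}\big)=o(\lambda_n^{-\alpha}).
\]
The same bound then holds with $\Delta_n^2$ in place of $\Delta_n$. Thus the terms containing $a$ and $R$ disappear in the limit, and $V_\infty$ solves Problem 3.

It remains to find the wall value of $V_\infty$. After rescaling by $\lambda_n$, the terms of \eqref{w} with index less than $n$ are supported in $x\le-n$. The terms with index greater than $n$ contribute $O(n^{-1-\alpha})$ to $\lambda_n^{1+\alpha}\partial_y^jw$. Since $4$ divides $j$, we get
\[
\lambda_n^{1+\alpha}(\partial_y^jw)(x/\lambda_n,y/\lambda_n)\longrightarrow k^j\,b(x)\cos ky
\]
locally uniformly. The second difference with step $\pi/k$ multiplies this limit by $4$. So $V_\infty/(4k^j)$ solves Problem 3 with $w=b(x)\cos ky$, contrary to the choice of $k$.
\end{proof}

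\subsection{Proof of Theorem \ref{main}}

\begin{proof}
\textbf{Step 1. Countably many closed sets.} Cover $E$ by countably many charts as in Definition \ref{airfoil}. Add the charts obtained by exchanging the faces of a wedge, and those obtained by rational translations in $y$. For $\Psi\in\W$ and such a chart $\Theta$, the composition $\Psi\circ\Theta$ is a chart for $\Psi(\D)$.

Fix $\Theta$, one of the cases (I) and (II), and a large integer $\nu$. Let $\mathcal A\subset\W$ be the set of those $\Psi$ for which Problem 2, in the chart $\Psi\circ\Theta$ and with $w=0$, has a solution of the chosen type on $Q_{1/\nu}$ such that
\begin{equation}\label{bounds}
\begin{gathered}
\|U\|_{C^{1,1/\nu}}+\varepsilon+|B|\le\nu,\qquad|h|\le\nu^{-1},\qquad\nu^{-1}\le\rho\le\nu,\qquad M\le1-\nu^{-1},\\
|m^+\times m^-|\ge\nu^{-1}\ \text{ in case (I)},\qquad|m_1^+|\ge\nu^{-1}\ \text{ in case (II)}.
\end{gathered}
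\end{equation}
We take $\nu$ so large that $\Phi^\pm(Q_{1/\nu})$ stays in a compact subset of the chart.

There are countably many such sets $\mathcal A$. By Lemma \ref{reduce}, their union contains every $\Psi$ for which $\Psi(\D)$ has a Kutta flow at some point. Each $\mathcal A$ is closed: solutions satisfying \eqref{bounds} have a subsequence that converges in $C^1$, and the equations and the bounds pass to the limit.

\textbf{Step 2. Each $\mathcal A$ has empty interior.} Suppose that $\Psi$ is an interior point of $\mathcal A$. Then $\mathcal A$ contains all elements of $\W$ that are close enough to $\Psi$ in $C^j$, for some positive multiple $j$ of $4$. Choose $0<\alpha<\min\{\alpha_0,1/\nu\}$, where $\alpha_0$ refers to the chart $\Psi\circ\Theta$. Let $w$ be given by \eqref{w}, and let $w_l$ be its partial sums, which are smooth. Take a cut-off function $\chi$ supported in the chart and equal to one near the origin. Put
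\[
T_l(X)=X+\chi(X)\,w_l(x,y)\,e_3,\qquad\Psi_l=\Psi\circ\Theta\circ T_l\circ\Theta^{-1},
\]
where $\Theta\circ T_l\circ\Theta^{-1}$ is extended by the identity. If $n_0$ is large, then $\Psi_l\in\mathcal A$ for all $l$.

Let $(\varphi_l^+,\varphi_l^-,h_l)$ be the corresponding solutions. On a neighborhood of the origin that does not depend on $l$, the map $T_l$ simply adds $w_l$ to the coordinate $z$. Therefore $(\varphi_l^+,\varphi_l^-,h_l+w_l)$ solves Problem 2 in the fixed chart $\Psi\circ\Theta$, with camber $w_l$, on a fixed box. By \eqref{bounds}, a subsequence converges in $C^1$, together with its parameters $\varepsilon$ and $B$. The limit is a subsonic $C^{1,\alpha}$ solution of Problem 2 with camber $w$, of the same type. This contradicts Theorem \ref{explicit}.

\textbf{Step 3. Conclusion.} By Baire's theorem, the complement $\mathcal R$ of the union of the sets $\mathcal A$ is a dense $G_\delta$ subset of $\W$. For $\Psi\in\mathcal R$ there is no Kutta flow at any point of $\Psi(E)$, for any $\varepsilon$ and $B$.

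Finally, a solution of Problem 1 has a single Bernoulli constant, because its fluid region is connected. It therefore falls under Definition \ref{kutta} at any point of the edge where it has the stated regularity, is subsonic, and satisfies (i) and (iii). This proves the last assertion.
\end{proof}

\end{document}
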